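\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Expected Suprema without Shape Conditions]{Expected Supremum Representation in Singular Stochastic Control without Shape Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the value of the discounted singular control problem of a linear diffusion for arbitrary continuous payoffs, with control in one or both directions, and represent it as an expected supremum. No monotonicity, concavity or unimodality is assumed. The value of the opportunity to control is the least excessive majorant of a function obtained by integrating two explicit first order differential equations. For downward control it is the smallest nonnegative solution of one of them. The representing function is given by a formula in terms of this value, and the monotonicity condition of Alvarez and Matom\"aki is shown to be necessary as well as sufficient for it to be nondecreasing. Under conditions at the boundaries we construct an optimal policy, which may have infinitely many barriers. We also prove that the representation is stable as fixed intervention costs vanish.
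\end{abstract}
\maketitle

\section{Introduction}

Harvesting, dividend payments and the regulation of inventories are commonly modeled as singular control of a linear diffusion. Explicit solutions are usually found by guessing that the state should be reflected at one or two barriers and imposing conditions on the shape of the data under which the guess can be verified (see \cite{Al00,BE,BSW,Kar,Ma12,SLG}, and \cite{MMO} for a recent result of this type for L\'evy processes). Without such conditions several bands of inaction may be needed. This is well known in risk theory, where the bands are found one after another (cf. \cite{APP,AzMu}). For diffusions, the closest result we know of is due to Junca, Moreno-Franco and P\'erez \cite{JMP}, who compute multibarrier policies for downward control of a Brownian motion with drift and a smooth positive marginal yield.

A second line of research expresses values as expected suprema (cf. \cite{AM2,BaBa,BaElKa,ChSa,ChSaTa,FK1,FK2}). Alvarez and Matom\"aki \cite{AM} brought the two together. Let $H$ be the value added by the opportunity to push the diffusion $X$ downwards, $A'$ the net marginal yield of doing so, $\psi$ the increasing fundamental solution, and $T$ an independent exponential time. Their Theorem 3.3 assumes that $A'/\psi'$ has a unique maximum and is non-increasing above it. It then gives an explicit nondecreasing function $f$ for which
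\begin{equation}\label{intro}
H(x)=\E_x\Big[\sup_{t\le T}f(X_t)\Big].
\end{equation}
They leave open whether there is a similar representation for two-sided control, and how the representation behaves as the fixed cost of an impulse control problem tends to zero.

Our aim is to remove the shape condition altogether and to answer both questions. To indicate the approach, let $c_x$ and $s_x$ be the $r$-harmonic functions with $c_x(x)=s_x'(x)=1$ and $c_x'(x)=s_x(x)=0$, and let $\varphi$ be the decreasing fundamental solution. We show that, for downward control and any continuous $A'$, the function $H$ is the smallest nonnegative solution of
$$
H'(x)=\max\left\{\frac{\varphi'(x)}{\varphi(x)}H(x),\ \sup_{y\ge x}\frac{A'(y)-H(x)c_x'(y)}{s_x'(y)}\right\}
$$
(Theorem \ref{onesided}). Thus a free boundary problem with an unknown, possibly infinite, number of boundaries becomes one scalar equation of first order. For two-sided control we integrate this equation and its mirror image, and then take a concave envelope (Theorem \ref{value}). In either case \eqref{intro} holds with the function $f$ in \eqref{fformula}, up to a harmonic term which vanishes whenever any such representation is possible (Theorem \ref{main}). The monotonicity condition of \cite{AM} describes exactly the case where $f$ is nondecreasing (Theorem \ref{monotone}).

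That a given potential is the expected supremum of some function is known from F\"ollmer and Knispel \cite{FK1,FK2}. What is new here is the determination of $H$, and thereby of $f$, from the data of the control problem. We use the concavity of excessive functions as in \cite{DK}, and our Lemma \ref{replemma} follows the parametrized stopping argument of \cite{BaBa,BaElKa,Wh}. For Brownian motion with drift, the quotient in the equation above is the auxiliary function used in \cite{JMP} to select the next barrier. The selection of the smallest solution is analogous to the maximality principle of \cite{Pe}.

Section 2 formulates the problem. Section 3 determines the value and its representation. Section 4 treats optimal policies and fixed costs, Section 5 contains examples, and Section 6 concludes.

\section{Singular Stochastic Control Problem}

Let $\I=(a,b)$ with $-\infty\le a<b\le\infty$, let $r>0$, and let $\mu$ and $\sigma>0$ be continuous on $\I$. The uncontrolled diffusion $X$ is the weak solution of $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$, absorbed at the time $\zeta\le\infty$ at which it leaves $\I$. We make no assumption on the boundaries. Write $\mathcal{A}=\frac12\sigma^2\frac{d^2}{dx^2}+\mu\frac{d}{dx}$ and $\mathcal{G}_r=\mathcal{A}-r$, and call solutions of $\mathcal{G}_rh=0$ \emph{harmonic}.

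We recall some facts from \cite[Chapter II]{BS}. There are positive harmonic functions $\psi,\varphi$ with $\psi'>0>\varphi'$ such that the hitting time $\tau_y$ of $y$ satisfies $\E_x[e^{-r\tau_y}]=\psi(x)/\psi(y)$ for $x\le y$ and $\E_x[e^{-r\tau_y}]=\varphi(x)/\varphi(y)$ for $x\ge y$. (Our $\psi$ is the function $\hat\psi_0$ of \cite{AM}.) The boundary $a$ is attainable if and only if $\varphi(a+)<\infty$, and then $\psi(a+)=0$. The symmetric statement holds at $b$.

Put $w=\psi'\varphi-\psi\varphi'>0$ and $\theta=-\varphi'/\psi'>0$. Since $\theta'=-2rw/(\sigma\psi')^2$, the function $\theta$ is strictly decreasing. For $x\in\I$ define
$$
c_x=\frac{\psi'(x)\varphi-\varphi'(x)\psi}{w(x)},\qquad s_x=\frac{\varphi(x)\psi-\psi(x)\varphi}{w(x)}.
$$
The harmonic function with value $v$ and slope $q$ at $x$ is $vc_x+qs_x$. We have $s_x'>0$, and $c_x'(y)$ has the sign of $y-x$. In particular, $c_x>1$ away from $x$.

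A function $u:\I\to[0,\infty)$ is \emph{excessive} if $u(x)\ge\E_x[e^{-r\tau}u(X_\tau)]$ whenever $\tau$ is the exit time from an open interval with compact closure in $\I$. The map $p=\psi/(\psi+\varphi)$ is an increasing bijection of $\I$ onto $(0,1)$, and we set
$$
\tilde u=\frac{u}{\psi+\varphi}\circ p^{-1}.
$$
Harmonic functions correspond to affine $\tilde u$, and hence excessive functions correspond to nonnegative concave $\tilde u$ (cf. \cite{DK}). An excessive $u$ is therefore locally Lipschitz. At each $x$ it has a \emph{supporting} harmonic function, that is, one with $h\ge u$ and $h(x)=u(x)$. Moreover, the limits
$$
\ell_a(u)=\lim_{x\downarrow a}\frac{u(x)}{\varphi(x)}=\tilde u(0),\qquad \ell_b(u)=\lim_{x\uparrow b}\frac{u(x)}{\psi(x)}=\tilde u(1)
$$
exist and are finite. A harmonic function $k_1\psi+k_2\varphi$ is nonnegative if and only if $k_1,k_2\ge0$.

The controller receives a flow $\pi$, earns $\alpha$ per unit of downward displacement, and pays $\beta$ per unit of upward displacement. We write $(R_r\pi)(x)=\E_x\int_0^\zeta e^{-rs}\pi(X_s)ds$.

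\begin{assumption}\label{ass}
The following conditions are in force throughout.
\begin{itemize}
\item[(a)] $\pi:\I\to\R$ is continuous and $R_r|\pi|$ is finite.
\item[(b)] $\alpha:\I\to\R$ is continuous. Either $\beta:\I\to\R$ is continuous and $\alpha\le\beta$, or $\beta\equiv\infty$ and upward control is not available.
\end{itemize}
\end{assumption}

Part (a) implies that $R_r\pi\in C^2(\I)$ and $\mathcal{G}_rR_r\pi=-\pi$. The inequality in (b) only excludes unbounded profits from instantaneous round trips. The model of \cite{AM} has $\beta\equiv\infty$, $a=0$ and $b$ natural.

Fix $a_n\downarrow a$ and $b_n\uparrow b$ in $\I$. A \emph{policy} started at $x$ is a weak solution of
$$
X^Z_t=x+\int_0^t\mu(X^Z_s)ds+\int_0^t\sigma(X^Z_s)dW_s+Z^+_t-Z^-_t\in\I,\qquad t<\zeta^Z.
$$
Here $Z^\pm$ are adapted, right-continuous and nondecreasing, have no common jumps, and satisfy $Z^\pm_{0-}=0$. The lifetime $\zeta^Z$ is the limit of the exit times $\zeta_n$ of $X^Z$ from $(a_n,b_n)$, and $\zeta_n<\zeta^Z$ whenever $\zeta_n$ is finite. The payoff up to time $t$ is
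$$
J_t=\int_{[0,t]}e^{-rs}\big(\pi(X^Z_s)ds+\alpha(X^Z_s)\circ dZ^-_s-\beta(X^Z_s)\circ dZ^+_s\big).
$$
The symbol $\circ$ means that a jump from $y$ down to $z$ earns $\int_z^y\alpha$ and a jump from $z$ up to $y$ costs $\int_z^y\beta$. This is the convention of \cite{Zhu}, and it yields the values considered in \cite{AM}. A policy is \emph{admissible} if the negative variation of $J$ on $[0,\zeta^Z)$ is integrable and
\begin{equation}\label{trans}
\lim_{n\to\infty}\E\big[e^{-r\zeta_n}(R_r\pi)^-(X^Z_{\zeta_n});\zeta_n<\infty\big]=0 .
\end{equation}
If $\pi,\alpha\ge0$ and $\beta\equiv\infty$, every policy is admissible. In that case allowing a final jump to $a$ would not change the value, since it can be approximated by jumps to $a_n$.

We study
$$
V(x)=\sup\E\big[J_{\zeta^Z-}\big],\qquad H=V-R_r\pi,
$$
where the supremum is over admissible policies started at $x$. The net marginal payoffs are
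$$
A'=\alpha-(R_r\pi)',\qquad B'=\beta-(R_r\pi)',
$$
and $\U$ denotes the set of excessive functions $u$ with $A'\le u'\le B'$ almost everywhere.

We call a policy \emph{simple} if it is obtained from the passive policy by finitely many applications of two operations. The first is to jump at once to a given point and continue with a simple policy. The second is to wait until $X$ leaves a given interval with compact closure in $\I$ and continue with a simple policy depending on the exit point. Jumps falling at the same instant are merged, which cannot lower the payoff. The passive policy is admissible by Assumption \ref{ass}(a), and both operations preserve admissibility.

\begin{lemma}\label{least}
If $\U$ is empty, then $H\equiv\infty$. Otherwise $H$ is the smallest element of $\U$. The value $V$ is unchanged if only simple policies are allowed.
\end{lemma}
\begin{proof}
Let $u\in\U$ and $v=R_r\pi+u$. Then $\alpha\le v'\le\beta$ almost everywhere, and the concavity of $\tilde u$ gives $v''\le2(rv-\mu v'-\pi)/\sigma^2$ in the sense of distributions. Let $v_\delta$ be the convolution of $v$ with a symmetric mollifier. Since $v'$ is locally bounded and the coefficients are continuous,
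$$
\mathcal{G}_rv_\delta+\pi\le o(1),\qquad \alpha-o(1)\le v_\delta'\le\beta+o(1)
$$
locally uniformly as $\delta\downarrow0$. Also, $v_\delta'$ converges pointwise and locally boundedly to the mean of the one-sided derivatives of $v$, which we denote by $v'$.

Consider an admissible policy. For $t<\zeta^Z$ its path on $[0,t]$ lies in a compact subinterval of $\I$ and $Z_t^\pm$ are finite. Applying It\^o's formula to $v_\delta$ and letting $\delta\downarrow0$ therefore gives
\begin{equation}\label{ito}
J_t+e^{-rt}v(X^Z_t)\le v(x)+\int_0^te^{-rs}(\sigma v')(X^Z_s)dW_s,\qquad t<\zeta^Z.
\end{equation}
Stopped at $\zeta_n$, the stochastic integral is a martingale bounded in $L^2$. As $v\ge-(R_r\pi)^-$, we see that $\E[J_{\zeta_n}]$ is at most $v(x)$ plus the expectation in \eqref{trans}. Letting $n\to\infty$ shows that $H\le u$.

Now let $R_r\pi+H^0$ be the supremum over simple policies, so that $0\le H^0\le H$. The second operation and Dynkin's formula for $R_r\pi$ give $H^0(x)\ge\E_x[e^{-r\tau}H^0(X_\tau)]$ for all exit times $\tau$ as above. Hence $H^0$ is either identically infinite or excessive. In the latter case the first operation gives $\int_z^yA'\le H^0(y)-H^0(z)\le\int_z^yB'$ for $z<y$. Thus $H^0\in\U$, and $H\le H^0$ by the first part of the proof.
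\end{proof}

\section{Representation of Values as Expected Suprema}

Let $T$ be exponentially distributed with rate $r$ and independent of $X$, and let $M_T=\sup_{t\le T}X_t$. We address the following question.

\begin{problem}
Under Assumption \ref{ass} alone, determine $H$ from $\psi,\varphi,A',B'$, and find a function $f$ for which \eqref{intro} holds whenever such a function exists.
\end{problem}

We start from reflection at two barriers $a\le z<y\le b$, where $z=a$ or $y=b$ means that the barrier is absent. With $c_a=\psi$ and $c_b=\varphi$, put
$$
h_{z,y}=\frac{A'(y)}{c_z'(y)}\,c_z+\frac{B'(z)}{c_y'(z)}\,c_y .
$$
The first term is omitted if $y=b$, and the second if $z=a$. If $\beta\equiv\infty$, only $z=a$ is allowed, here and below. This is the harmonic function with slope $A'(y)$ at $y$ and slope $B'(z)$ at $z$; between the barriers it is the familiar excess value of the reflection policy. Define
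$$
G(x)=\sup\{h_{z,y}(x):a\le z\le x\le y\le b,\ z<y\}\in[0,\infty],
$$
and, for $x\in\I$ and $v\in\R$,
\begin{align*}
\Phi(x,v)&=\max\left\{\frac{\varphi'(x)}{\varphi(x)}v,\ \sup_{x\le y<b}\frac{A'(y)-vc_x'(y)}{s_x'(y)}\right\},\\
\Psi(x,v)&=\min\left\{\frac{\psi'(x)}{\psi(x)}v,\ \inf_{a<z\le x}\frac{B'(z)-vc_x'(z)}{s_x'(z)}\right\}.
\end{align*}
Writing a harmonic function $h=k_1\psi+k_2\varphi$ as $h(x)c_x+h'(x)s_x$, we see that
\begin{align}
h'(x)\ge\Phi(x,h(x))&\iff k_1\ge0\text{ and }h'\ge A'\text{ on }[x,b),\label{P1}\\
h'(x)\le\Psi(x,h(x))&\iff k_2\ge0\text{ and }h'\le B'\text{ on }(a,x].\label{P2}
\end{align}
Reversing the orientation of $\I$ interchanges the roles of $\Phi$ and $\Psi$. We use this symmetry freely, and we write $\kappa=A'/\psi'$.

\begin{lemma}\label{tangent}
\begin{itemize}
\item[(i)] $\Phi(x,v)\le\Psi(x,v)$ if and only if $v\ge G(x)$.
\item[(ii)] If $G$ is finite on $\I$, then $\Phi$ and $\Psi$ are finite and continuous, and they are Lipschitz in $v$ locally uniformly in $x$.
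\item[(iii)] If $h$ supports $u\in\U$ at $x$, then $\Phi(x,u(x))\le h'(x)\le\Psi(x,u(x))$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Index the first entry of $\Phi$ by $y=b$ and that of $\Psi$ by $z=a$. All entries are affine in $v$. The identity $c_x+(\varphi'(x)/\varphi(x))s_x=\varphi/\varphi(x)$ shows that the entries of $\Phi$ have slopes in $[\varphi'(x)/\varphi(x),0]$, with slope zero only for $y=x$. Similarly, those of $\Psi$ have slopes in $[0,\psi'(x)/\psi(x)]$, with slope zero only for $z=x$. If $z<y$, the two entries coincide at $v=h_{z,y}(x)$. Hence the $y$-entry is at most the $z$-entry exactly when $v\ge h_{z,y}(x)$. If $z=y=x$, the entries are $A'(x)\le B'(x)$.

(ii) Fix $x_0\in\I$. The function $\kappa$ is bounded above on $[x_0,b)$, because $\psi(x_0)\kappa(y)=h_{a,y}(x_0)\le G(x_0)$. The $y$-entry of $\Phi$ equals
$$
\frac{w(x)\kappa(y)+v(\psi'(x)\theta(y)+\varphi'(x))}{\varphi(x)+\psi(x)\theta(y)},
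$$
and $0<\theta(y)\le\theta(x_0)$ for $y\ge x_0$. On a compact subset of $[x_0,b)\times\R$ we may therefore replace $\kappa$ by $\kappa\vee(-N)$, with $N$ large, without changing $\Phi$. Substituting $x\vee y$ for $y$ then exhibits $\Phi$ as the supremum of a bounded equicontinuous family. The Lipschitz property follows from the slopes found in (i). The case of $\Psi$ is symmetric.

(iii) The function $d=h-u$ is nonnegative and vanishes at $x$. If $x<y<y'$ and $\tau$ is the exit time from $(x,y')$, then $d(y)\le\E_y[e^{-r\tau}d(X_\tau)]\le d(y')$. Thus $d$ is nondecreasing on $[x,b)$, and so $h'\ge A'$ there. Since $h\ge0$, the first inequality follows from \eqref{P1}. The second is symmetric.
\end{proof}

Suppose that $G$ is finite on $\I$. For $z\in\I$, let $k_z$ be the unique solution of
\begin{equation}\label{kz}
k_z(z)=G(z),\qquad k_z'=\Psi(\cdot,k_z)\ \text{ on }(a,z],\qquad k_z'=\Phi(\cdot,k_z)\ \text{ on }[z,b),
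\end{equation}
and put
$$
K=\sup_{z\in\I}k_z\ \ge G.
$$
If $G$ is infinite at some point, put $K\equiv\infty$. We can now state the solution of the control problem.

\begin{theorem}\label{value}
Either $K\equiv\infty$, in which case $H\equiv\infty$, or $K$ is finite everywhere. In the latter case $H$ is finite and is the least excessive majorant of $K$; that is, $\tilde H$ is the least concave majorant of $\tilde K$. Moreover, $H\in C^1(\I)$, and $H$ is harmonic on the open set $\{A'<H'<B'\}$.
\end{theorem}
\begin{proof}
\emph{Step 1: every $u\in\U$ dominates $K$.} By Lemma \ref{tangent}(i) and (iii) we have $u\ge G$, so $G$ is finite, and $\Phi(\cdot,u)\le u'\le\Psi(\cdot,u)$ almost everywhere. The comparison theorem for ordinary differential equations, applied forwards and backwards from $z$, gives $u\ge k_z$. In particular, $\U$ is empty if $K\equiv\infty$.

\emph{Step 2: differential inequalities for $K$.} Assume from now on that $K\not\equiv\infty$. Let $F_{x,y}(v)$ be the value at $y$ of the solution of $k'=\Phi(\cdot,k)$ with $k(x)=v$, and define $F^*_{x,y}(v)$ in the same way with $\Psi$. These maps are jointly continuous and are increasing bijections of $\R$ in $v$. We extend them by $\infty\mapsto\infty$. We claim that
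\begin{equation}\label{flow}
F_{x,y}(K(x))\le K(y),\qquad F^*_{y,x}(K(y))\le K(x)\qquad\text{for }x<y.
\end{equation}
By symmetry it suffices to show that $F_{x,y}(k_z(x))\le K(y)$ for every $z$. If $z\le x$, the left side is $k_z(y)$.

If $z>x$, let $N=\{t\in[x,y\wedge z]:k_z(t)<G(t)\}$. Put $t_0=\inf N$, with $t_0=y\wedge z$ if $N$ is empty. On $[x,t_0)$ we have $k_z'=\Psi(\cdot,k_z)\ge\Phi(\cdot,k_z)$ by Lemma \ref{tangent}(i). Consequently
$$
F_{x,y}(k_z(x))\le F_{t_0,y}(k_z(t_0)).
$$
If $N$ is empty, the right side is $k_z(y)$. Otherwise it is the limit of $F_{t_n,y}(k_z(t_n))$ along a sequence $t_n\to t_0$ in $N$, and
$$
F_{t_n,y}(k_z(t_n))\le F_{t_n,y}(G(t_n))=k_{t_n}(y)\le K(y).
$$
This proves \eqref{flow}.

By \eqref{flow}, $K$ is finite everywhere, and for all $x,y$ the number $K(y)$ lies between $F_{x,y}(K(x))$ and $F^*_{x,y}(K(x))$. Hence $K$ is locally Lipschitz, and all its Dini derivatives at $x$ lie in $[\Phi(x,K(x)),\Psi(x,K(x))]$. The first entries of $\Phi$ and $\Psi$ show that $K/\varphi$ is nondecreasing and $K/\psi$ is non-increasing. Thus $\tilde K$ is bounded, and $K$ has a finite least excessive majorant $\hat K$.

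\emph{Step 3: $\hat K\in\U$.} Let $h$ support $\hat K$ at $x$. By symmetry it is enough to prove that $h'(x)\ge A'(x)$. If $h(x)=K(x)$, then Step 2 and $h\ge K$ give $h'(x)\ge\Phi(x,K(x))\ge A'(x)$.

Suppose that $h(x)>K(x)$ and $h'(x)<A'(x)$. Choose $\delta>0$ so small that $g=h-\delta\varphi$ satisfies the same two inequalities. If $g$ meets $K$ in $(a,x)$, let $z$ be the last point where it does. Since $g>K$ on $(z,x]$, Step 2 gives $g'(z)\ge\Phi(z,g(z))$. Then \eqref{P1} yields $g'(x)\ge A'(x)$, a contradiction.

Otherwise $g>K$ on $(a,y]$ for some $y>x$. The harmonic function $g+\delta\varphi(y)\psi/\psi(y)$ exceeds $g$ on $(a,y]$ and is at least $h$ on $[y,b)$, so it is an excessive majorant of $K$. At $x$ it is smaller than $h(x)=\hat K(x)$, again a contradiction. Hence $\hat K\in\U$, and Step 1 and Lemma \ref{least} give $H=\hat K$.

\emph{Step 4: regularity.} Suppose that $H'(x-)>H'(x+)$, so that in particular $H(x)>0$. Let $h$ support $H$ at $x$ with a slope strictly between these two numbers. Then $A'(x)<h'(x)<B'(x)$. For $h_\delta=h-\delta(\psi+\varphi)$, the set $\{h_\delta<H\}$ is an interval which shrinks to $x$ as $\delta\downarrow0$. For small $\delta$ we therefore have $H\wedge h_\delta\in\U$, contrary to the minimality of $H$. Thus the concave function $\tilde H$ is differentiable, and $H\in C^1(\I)$.

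Finally, let $A'(x)<H'(x)<B'(x)$. Replacing $H$ on a small interval around $x$ by its harmonic interpolant gives an element of $\U$ which is at most $H$. By minimality it equals $H$.
\end{proof}

Theorem \ref{value} reduces singular control to the optimal stopping of the same diffusion with the computable payoff $K$. The number of barriers need not be known in advance. When the control acts in one direction only, no envelope is needed.

\begin{theorem}\label{onesided}
Let $\beta\equiv\infty$. Then $H$ is finite if and only if $\limsup_{y\uparrow b}\kappa(y)<\infty$ and the equation
\begin{equation}\label{ode}
u'(x)=\Phi(x,u(x))
\end{equation}
has a nonnegative solution on $\I$. In that case $H$ is the smallest such solution. If $\kappa$ attains a nonnegative global maximum at $y^*$, then $H=\kappa(y^*)\psi$ on $(a,y^*]$, and on $[y^*,b)$ the function $H$ is the unique solution of \eqref{ode} with this initial value.
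\end{theorem}
\begin{proof}
Here $G(x)=\psi(x)\sup_{y\ge x}\kappa^+(y)$, so the condition on $\kappa$ says that $G$ is finite. It is necessary by Theorem \ref{value}, and we assume it.

Let $u$ solve \eqref{ode} on $\I$ or on some $[x_0,b)$, and let $h$ be the harmonic function tangent to $u$ at $x$. By \eqref{P1}, the equality $h'(x)=\Phi(x,h(x))$ implies $h'\ge\Phi(\cdot,h)$ on $[x,b)$. Hence $h\ge u$ on $[x,b)$ by comparison. This means that
$$
\tilde u(t)\le\tilde u(s)+\tilde u'(s)(t-s)\qquad\text{for }s<t.
$$
Equivalently, $(\tilde u(t)-\tilde u(s))/(t-s)$ is non-increasing in $s$, so $\tilde u$ is concave. As $u'\ge A'$, every nonnegative solution on $\I$ belongs to $\U$ and dominates $H$.

Conversely, let $H$ be finite and fix $x_0$. Let $u=H$ on $(a,x_0]$, and continue $u$ as a solution of \eqref{ode}. It stays nonnegative because $u'\ge u\varphi'/\varphi$. Since $u'(x_0+)\le H'(x_0)$ by Lemma \ref{tangent}(iii), the function $\tilde u$ is concave. Thus $u\in\U$ and $H\le u$. The same lemma and comparison give $H\ge u$. Hence $H$ solves \eqref{ode} on $[x_0,b)$, and $x_0$ was arbitrary.

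For the last claim, note that $\kappa(y^*)\psi$ belongs to $\U$ and equals $G$ on $(a,y^*]$.
\end{proof}

We turn to the representation. For an excessive function $u$ and $x\in\I$, let $f_u(x)$ be the largest $\lambda\ge0$ for which there is a harmonic function $h$ with
\begin{equation}\label{touch}
h\ge0,\qquad h+\lambda\ge u\ \text{ on }\I,\qquad h(x)+\lambda=u(x).
\end{equation}
The value $\lambda=0$ is always possible. If $\lambda'$ is possible with $h$, then any $\lambda\in[0,\lambda']$ is possible with $h+(\lambda'-\lambda)c_x$. In \eqref{touch}, both $\lambda$ and the coefficients of $h$ are bounded locally uniformly in $x$. By compactness the largest value exists and $f_u$ is upper semicontinuous on $\I$. We put $f_u(a)=u(a+)$ if $a$ is attainable and $f_u(b)=u(b-)$ if $b$ is attainable, and we define
$$
L_u=\ell_a(u)\,\varphi\,\one_{\{a\text{ unattainable}\}}+\ell_b(u)\,\psi\,\one_{\{b\text{ unattainable}\}}.
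$$

\begin{lemma}\label{replemma}
Every excessive function $u$ satisfies
$$
u(x)=\E_x\Big[\sup_{t\le T}f_u(X_t)\Big]+L_u(x),\qquad x\in\I,
$$
and $u$ is harmonic on every open interval on which $f_u$ vanishes.
\end{lemma}
\begin{proof}
Let $e$ be the transform of the constant function $1$. Both $e$ and $\tilde u$ extend continuously to $[0,1]$, and $e$ vanishes exactly at the end points corresponding to unattainable boundaries. For $\lambda\ge0$, let $U_\lambda$ be the least concave majorant of $(\tilde u-\lambda e)^+$ on $[0,1]$, and let $S_\lambda=\{U_\lambda=\tilde u-\lambda e\}$. By \eqref{touch}, a point $p(x)$ belongs to $S_\lambda$ if and only if $f_u(x)\ge\lambda$. The same is true at attainable boundaries, since $U_\lambda=(\tilde u-\lambda e)^+$ at $0$ and $1$.

The function $U_\lambda$ is affine on each component of $(0,1)\setminus S_\lambda$. Indeed, it is affine where it exceeds $(\tilde u-\lambda e)^+$, and it is identically zero if it vanishes at an interior point. It also vanishes at any end point not in $S_\lambda$.

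Fix $x$ and put $s=p(x)$. Let $\nu$ be the probability measure with mean $s$ carried by the nearest points of $S_\lambda\cup\{0,1\}$ on either side of $s$, with $\nu=\delta_s$ if $s\in S_\lambda$. Then $U_\lambda(s)=\int_{S_\lambda}(\tilde u-\lambda e)\,d\nu$. For every $\lambda'\ge0$, Jensen's inequality gives
$$
U_{\lambda'}(s)\ge\int_{S_\lambda}(\tilde u-\lambda'e)\,d\nu=U_\lambda(s)-(\lambda'-\lambda)\int_{S_\lambda}e\,d\nu .
$$
The map $\lambda\mapsto U_\lambda(s)$ is Lipschitz, so its derivative is $-\int_{S_\lambda}e\,d\nu$ for almost every $\lambda$. The Laplace transforms of exit times from an interval are given by harmonic interpolation, and therefore
$$
(\psi+\varphi)(x)\int_{S_\lambda}e\,d\nu=\p_x\big[f_u(X_t)\ge\lambda\text{ for some }t\le T\big].
$$
The integral of the right side over $\lambda\in(0,\infty)$ is $\E_x[\sup_{t\le T}f_u(X_t)]$.

It remains to identify the limits. Clearly $U_0=\tilde u$. We have $U_\lambda\ge\tilde L_u$, because this holds at both end points. For $\delta>0$, the compact sets $\{(\tilde u-\lambda e)^+\ge\tilde L_u+\delta\}$ decrease to the empty set as $\lambda\uparrow\infty$. Hence $U_\lambda\downarrow\tilde L_u$, and the formula follows.

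If $f_u=0$ on an interval, every $U_\lambda$ with $\lambda>0$ is affine on its image. So is the limit $U_0$.
\end{proof}

Combining these results gives our main theorem.

\begin{theorem}\label{main}
Assume that $K\not\equiv\infty$, and let $H$ be the function determined in Theorem \ref{value}. For $x\in\I$ define
\begin{equation}\label{fformula}
\begin{split}
f(x)=\min\bigg\{&H(x)-\frac{H'(x)}{\psi'(x)}\psi(x),\ \ H(x)-\frac{H'(x)}{\varphi'(x)}\varphi(x),\\
&\inf_{y\ne x}\frac{H(x)c_x(y)+H'(x)s_x(y)-H(y)}{c_x(y)-1}\bigg\},
\end{split}
\end{equation}
and at an attainable boundary let $f$ be the limit of $H$. Then $f\ge0$ and
\begin{equation}\label{mainrep}
V(x)=(R_r\pi)(x)+\E_x\Big[\sup_{t\le T}f(X_t)\Big]+L_H(x),\qquad x\in\I.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $L_H\not\equiv0$, then \eqref{intro} fails for every nonnegative Borel function in place of $f$.
\item[(ii)] If $\beta\equiv\infty$, then $\ell_a(H)=0$. If in addition $b$ is unattainable, then $L_H=\psi\,\limsup_{y\uparrow b}\kappa^+(y)$.
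\item[(iii)] $H$ is harmonic on an open interval if and only if $f$ vanishes there.
\end{itemize}
\end{theorem}
\begin{proof}
Since $H\in C^1(\I)$, the only candidate in \eqref{touch} is $h=(H(x)-\lambda)c_x+H'(x)s_x$. Its coefficients with respect to $\varphi$ and $\psi$ are nonnegative if and only if $\lambda$ is at most the first and the second entry of \eqref{fformula}, respectively. The inequality $h+\lambda\ge H$ holds if and only if $\lambda$ is at most the third. Thus $f=f_H$, and \eqref{mainrep} follows from Lemma \ref{replemma}. So does (iii), because the third entry is zero wherever $H$ is locally harmonic.

(i) Suppose that $H(x)=\E_x[\xi]$ with $\xi=\sup_{t\le T}g(X_t)$ and $g\ge0$, and let $b$ be unattainable. For $y>x$, the strong Markov property and the lack of memory of $T$ give
$$
\psi(x)H(y)/\psi(y)\le\E_x[\xi;\tau_y\le T].
$$
The right side tends to zero as $y\uparrow b$, so $\ell_b(H)=0$. The argument at $a$ is the same.

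(ii) The function $H-\ell_a(H)\varphi$ is excessive and its derivative is at least $H'$. It therefore belongs to $\U$, which forces $\ell_a(H)=0$. Next, $H\ge G\ge\psi\kappa^+$ gives $\ell_b(H)\ge\limsup\kappa^+$. If $k>\limsup\kappa^+$, choose $x_0$ with $\kappa\le k$ on $[x_0,b)$, and choose $C>H(x_0)$. The function equal to $H$ on $(a,x_0]$ and to $H\wedge(k\psi+C)$ on $[x_0,b)$ belongs to $\U$. Hence $H\le k\psi+C$ near $b$. As $\psi(b-)=\infty$, we obtain $\ell_b(H)\le k$.
\end{proof}

Theorem \ref{main} answers the question of \cite{AM} on two-sided control. It also shows that, for downward control with finite value and $b$ unattainable, \eqref{intro} requires only the growth condition $\limsup_{y\uparrow b}\kappa(y)\le0$. The first entry of \eqref{fformula} is the function found in \cite{AM}. The next result identifies the exact scope of their form of the representation.

\begin{theorem}\label{monotone}
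Let $\beta\equiv\infty$, let $b$ be unattainable, and assume that $\limsup_{y\uparrow b}\kappa(y)\le0$. Suppose that $\kappa$ attains a positive global maximum, and let $y^*$ be its largest maximizer. The following are equivalent:
\begin{itemize}
\item[(a)] $H(x)=\E_x[g(M_T)]$ on $\I$ for some nonnegative nondecreasing $g$;
\item[(b)] $\kappa$ is nonnegative and non-increasing on $[y^*,b)$;
\item[(c)] $f$ is nondecreasing.
\end{itemize}
In that case $f=0$ on $(a,y^*]$, and for $x\ge y^*$
$$
f(x)=\int_{y^*}^xA'(t)dt+\kappa(y^*)\psi(y^*)-\kappa(x)\psi(x).
$$
\end{theorem}
\begin{proof}
By Theorems \ref{onesided} and \ref{main}, $H=\kappa(y^*)\psi$ on $(a,y^*]$ and $L_H=0$. In particular, (c) implies (a).

Assume (a). Since $\p_x[M_T\ge y]=\psi(x)/\psi(y)$ for $y\ge x$, differentiation gives
$$
\frac{H'(x)}{\psi'(x)}=\int_x^b\big(g(y)-g(x)\big)\frac{\psi'(y)}{\psi^2(y)}dy
$$
almost everywhere. Thus the continuous function $H'/\psi'$ is nonnegative and non-increasing, and it suffices to show that $H'=A'$ on $(y^*,b)$.

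If $H'(x)>A'(x)$ at some $x>y^*$, then near $x$ the function $H$ equals its supporting function $k_1\psi+k_2\varphi$, where $k_2\ge0$. As $H'/\psi'=k_1-k_2\theta$ is non-increasing, $k_2=0$. From $k_1\psi\ge H$ we get $k_1\ge\kappa(y^*)>\sup_{y\ge x}\kappa^+(y)$. Since $s_x'/\psi'$ is bounded on $[x,b)$, the function $k_1\psi-\delta s_x$ satisfies the right side of \eqref{P1} for small $\delta>0$. Hence $\Phi(x,H(x))\le H'(x)-\delta$, contradicting Theorem \ref{onesided}. This proves (b).

Assume (b). Let $u=H$ on $(a,y^*]$ and $u'=A'$ on $[y^*,b)$, so that $u\le H$. The function $k(x)=u'(x)/\psi'(x)=\kappa(x\vee y^*)$ is nonnegative and non-increasing. Hence $\lambda(x)=u(x)-k(x)\psi(x)$ is nonnegative and nondecreasing, and $k(x)\psi+\lambda(x)\ge u$ with equality at $x$. Being an infimum of excessive functions, $u$ belongs to $\U$, and so $u=H$. Now \eqref{touch} gives $f\ge\lambda$, while \eqref{fformula} gives $f\le\lambda$. This proves (c) and the formula.
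\end{proof}

A single barrier can be optimal even when (b) fails (see \cite[Section 3]{JMP}). By Theorem \ref{monotone} the value then has no monotone representation, but \eqref{mainrep} remains valid.

\section{Optimal Policy and Associated Impulse Control Problem}

In this section $H$ is assumed to be finite. Lemma \ref{least} provides nearly optimal policies in all cases. We now construct an optimal one when no barrier has to be placed at an end point of $\I$. Let
$$
\cD=\{H'=A'\},\qquad\cE=\{H'=B'\}.
$$
These sets are closed in $\I$, and we call the components of $\I\setminus(\cD\cup\cE)$ \emph{gaps}. By Theorems \ref{value} and \ref{main}, $H$ is harmonic and $f$ vanishes in every gap. We use the conventions $\inf\emptyset=b$ and $\sup\emptyset=a$.

\begin{theorem}\label{policy}
Assume that $\alpha<\beta$, $\inf\cD>a$ and $\sup\cE<b$. Assume also that $\ell_a(H)=0$ unless $\inf\cE=a$, and that $\ell_b(H)=0$ unless $\sup\cD=b$. Then for every initial state there is an optimal policy. It pushes downwards only within $\cD$, pushes upwards only within $\cE$, and keeps the state in the gaps at almost all times.
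\end{theorem}
\begin{proof}
The policy has three stages. In the first, we wait until $X$ reaches $\cD\cup\cE$. By symmetry, suppose that this happens at $x_0\in\cD$. Let
$$
z_*=\sup(\cE\cap(a,x_0)),\qquad y_*=\min(\cD\cap(z_*,x_0]).
$$
The minimum exists because $\cD$ and $\cE$ are disjoint and $\inf\cD>a$. The interval $(z_*,y_*)$ is a gap. The second stage takes the state from $x_0$ to $y_*$. In the third, the state is reflected downwards at $y_*$ and, if $z_*>a$, upwards at $z_*$. In the first and third stages \eqref{ito} holds with equality for $v=V$, by It\^o's formula.

To construct the second stage, let $(z_i,y_i)$ be the gaps contained in $[y_*,x_0]$. Their end points lie in $\cD$. Let $Y$ be the diffusion started at $x_0$ and reflected downwards at some level above $x_0$. Denote its running minimum by $m_t$ and its hitting times by $\rho_y$. The time $\rho=\rho_{y_*}$ is integrable. For $t\le\rho$ set
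$$
\Xi_t=\begin{cases}Y_t\wedge y_i&\text{if }t\in[\rho_{y_i},\rho_{z_i})\text{ for some }i,\\ m_t&\text{otherwise,}\end{cases}
$$
and put $\Gamma_i=\{t\in[\rho_{y_i},\rho_{z_i}):Y_t<y_i\}$ and $\Gamma=\bigcup_i\Gamma_i$. The process $\Xi$ is continuous, since the lengths of the gaps are summable.

Let $g$ be the identity function or $V$. Then $g\in C^1$, and $g''$ is bounded on the union of these gaps. The fundamental theorem of calculus gives
$$
g(\Xi_t)-g(x_0)=\sum_i\big(g(\Xi_{t\wedge\rho_{z_i}})-g(\Xi_{t\wedge\rho_{y_i}})\big)-\int_{\cD\cap[m_t,x_0]}g'(y)dy .
$$
By the formulas of Tanaka and It\^o, the $i$th term of the sum is
$$
\int_0^t\one_{\Gamma_i}\big((\mathcal{A}g)(\Xi_s)ds+(\sigma g')(\Xi_s)dW_s\big)-g'(y_i)\Lambda^i_t,
$$
where $\Lambda^i$ is one half of the local time of $Y$ at $y_i$ accumulated during $[\rho_{y_i},\rho_{z_i}]$. The integrals can be summed by dominated convergence. Taking $g$ to be the identity then shows that
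$$
Q_t=\sum_i\Lambda^i_t+\operatorname{Leb}(\cD\cap[m_t,x_0])
$$
is continuous and that $Q_\rho$ is integrable. The process $Q$ increases only when $\Xi\in\cD$, and for both choices of $g$
\begin{equation}\label{xi}
dg(\Xi_t)=\one_\Gamma\big((\mathcal{A}g)(\Xi_t)dt+(\sigma g')(\Xi_t)dW_t\big)-g'(\Xi_t)dQ_t .
\end{equation}

Now change time by the right-continuous inverse $\eta$ of the clock $\int_0^t\one_\Gamma ds$, capped at $\rho$. By the Dambis--Dubins--Schwarz theorem, $\int_0^\eta\one_\Gamma dW$ is a Brownian motion up to the terminal value of the clock. By \eqref{xi}, $X^Z=\Xi_\eta$ and $Z^-=Q_\eta$ define a policy leading from $x_0$ to $y_*$. On an interval where the clock is constant, $\Xi+Q$ is constant, so $\Xi$ descends continuously within $\cD$. The resulting jump of $X^Z$ earns exactly the integral of $\alpha(\Xi)\,dQ$ over that interval. Since $\mathcal{A}V=rV-\pi$ in the gaps and $V'=\alpha$ on $\cD$, equation \eqref{xi} with $g=V$ shows that equality holds in \eqref{ito} during this stage as well.

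It remains to check the behavior at the boundaries. The state can approach $a$ only within a gap of the form $(a,y)$, and then $\ell_a(H)=0$. For large $n$,
$$
\E[e^{-r\zeta_n};X^Z_{\zeta_n}=a_n]\le C/\varphi(a_n),
$$
because the Laplace transform of the hitting time of $a_n$ is $\varphi(x)/\varphi(a_n)$ in the first stage and $1/c_{y_*}(a_n)$ in the third. We also have $R_r|\pi|=o(\varphi)$ at $a$, since
$$
\frac{\varphi(x)}{\varphi(z)}(R_r|\pi|)(z)=\E_x\Big[\int_{\tau_z}^\zeta e^{-rs}|\pi(X_s)|ds;\tau_z<\infty\Big]\to0\qquad\text{as }z\downarrow a.
$$
The same applies at $b$. Hence \eqref{trans} holds and $\E[e^{-r\zeta_n}V(X^Z_{\zeta_n});\zeta_n<\infty]\to0$.

The pushes occur in a compact set and have finite expected discounted size. The flow $|\pi|$ also has finite expected present value. For the third stage with $z_*=a$, this value is $R_r|\pi|-\psi\,(R_r|\pi|)'(y_*)/\psi'(y_*)$. The policy is thus admissible, and taking expectations in \eqref{ito} at $\zeta_n$ shows that its payoff is $V(x)$.
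\end{proof}

Consider next the impulse control problem in which only jumps are allowed and each jump carries an additional fixed cost $\varepsilon>0$. Denote its value by $R_r\pi+H^\varepsilon$. Then $0\le H^\varepsilon\le H$, and the waiting argument in the proof of Lemma \ref{least} shows that $H^\varepsilon$ is excessive. By Lemma \ref{replemma} it is represented by $f^\varepsilon=f_{H^\varepsilon}$, up to the term $L_{H^\varepsilon}\le L_H$. The following result addresses the second question of \cite{AM}.

\begin{proposition}\label{impulse}
Let $\varepsilon_n\downarrow0$. Then $H^{\varepsilon_n}\uparrow H$ locally uniformly, and $f^{\varepsilon_n}$ hypo-converges to $f$ on $\I$. That is, for each $x\in\I$ we have $\limsup_nf^{\varepsilon_n}(x_n)\le f(x)$ for all sequences $x_n\to x$, and $f^{\varepsilon_n}(x_n)\to f(x)$ for at least one such sequence.
\end{proposition}
\begin{proof}
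A simple policy has a bounded number of jumps, so the first claim follows from Lemma \ref{least} and Dini's theorem. The upper bound follows by passing to the limit in \eqref{touch} along a subsequence.

For the lower bound, let $0<\lambda<\lambda'=f(x)$, and let $h$ satisfy \eqref{touch} for $H$ and $\lambda'$. Put $g=h+(\lambda'-\lambda)c_x$ and $d_n=(H^{\varepsilon_n}-\lambda-g)/c_x$. Then
$$
d_n\le-(\lambda'-\lambda)(1-1/c_x),\qquad d_n(x)\to0 .
$$
Hence, for large $n$, the function $d_n$ attains its maximum $\delta_n$ at a point $x_n$, where $\delta_n\to0$ and $x_n\to x$. The harmonic function $g+\delta_nc_x$ is eventually nonnegative, and it satisfies \eqref{touch} for $H^{\varepsilon_n}$ and $\lambda$ at $x_n$. Thus $f^{\varepsilon_n}(x_n)\ge\lambda$. A diagonal argument with $\lambda\uparrow f(x)$ completes the proof.
\end{proof}

\section{Explicit Examples}

Let $X$ be a standard Brownian motion on $\R$ and let $r=1/2$. Then $\psi(x)=e^x$, $\varphi(x)=e^{-x}$, $c_x(y)=\cosh(y-x)$ and $s_x(y)=\sinh(y-x)$.

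We first show that the action set can be very irregular. Let $\nu\ne0$ be a finite measure without atoms and with compact support $D$. The function
$$
u(x)=\frac12\int e^{-|x-y|}\nu(dy)
$$
is excessive and continuously differentiable. Take $\pi=0$, $\beta\equiv\infty$ and $\alpha=u'-\operatorname{dist}(\cdot,D)$. Then $u\in\U$, so $u'\ge\Phi(\cdot,u)$. Equality holds at every $x$. For $x\le\max D$ it is attained by the entry $y=\min(D\cap[x,\infty))$, and for larger $x$ by the first entry. Since $u=h_{a,\min D}\le G$ on $(-\infty,\min D]$, we have $H=u$ there, and hence everywhere by Theorem \ref{onesided}.

Thus $\cD=D$, which is also the closure of $\{f>0\}$. If $\nu$ is the Cantor measure, the optimal policy of Theorem \ref{policy} reflects the state in each of the infinitely many gaps of the Cantor set below its starting point.

If $\nu$ is Lebesgue measure on $[-1,1]$, then $H(x)=1-e^{-1}\cosh x$ for $|x|\le1$ and $H(x)=e^{-|x|}\sinh1$ otherwise. For $x\in[0,1]$, the second entry of \eqref{fformula} is $\lambda=1-e^{x-1}$. The ratio $H'/\varphi'$ is nonpositive on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. Hence \eqref{touch} holds for this $\lambda$ with $h=(H'(x)/\varphi'(x))\varphi$. By symmetry,
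$$
H(x)=\E_x\Big[\sup_{t\le T}\big(1-e^{|X_t|-1}\big)^+\Big],
$$
with a representing function that is not monotone.

For a two-sided illustration, take the classical quadratic follower problem (cf. \cite{Kar}), with $\pi(x)=-x^2/2$ and $\beta=-\alpha=k>0$. Here $(R_r\pi)(x)=-x^2-2$, $A'(x)=2x-k$ and $B'(x)=2x+k$. Let $y^*>0$ solve $y^*-\tanh y^*=k/2$, and put
$$
u(x)=\begin{cases}2\cosh x/\cosh y^*&|x|\le y^*,\\ 2+x^2-{y^*}^2-k(|x|-y^*)&|x|\ge y^*.\end{cases}
$$
The function $u'(x)-2x$ decreases from $k$ to $-k$ on $[-y^*,y^*]$, so $A'\le u'\le B'$. The ratio $u'/\sinh$ is positive and non-increasing on $(0,\infty)$. Hence $u$ is touched from above at $\pm x$ by $(u'(x)/\sinh x)\cosh+\lambda(x)$, where $\lambda=u-u'\coth\ge0$. It follows that $u\in\U$.

On $[-y^*,y^*]$ we have $u=h_{-y^*,y^*}\le G$, and the constraints on $H'$ then give $H=u$ everywhere. The touching functions show that $f\ge\lambda$, and the choice $y=-x$ in \eqref{fformula} shows that $f\le\lambda$. Therefore $f=0$ on $[-y^*,y^*]$,
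$$
f(x)=2+x^2-{y^*}^2-k(|x|-y^*)-(2|x|-k)\coth|x|,\qquad|x|\ge y^*,
$$
and
$$
V(x)=-x^2-2+\E_x\Big[f\Big(\max_{t\le T}|X_t|\Big)\Big].
$$

\section{Conclusions}

We determined the value of one-sided and two-sided singular control of a linear diffusion for arbitrary continuous data. The key observation is that a harmonic function supporting the value at one point inherits the downward constraint at all higher states and the upward constraint at all lower states. This turns the variational inequality into first order equations. Whenever it is finite, the value of the opportunity to control is an expected supremum up to a harmonic term, and that term is the only possible obstruction. The monotonicity condition of \cite{AM} is needed only for the representing function to be monotone.

Three matters are not settled here. The existence of an optimal policy was proved only under the hypotheses of Theorem \ref{policy}. Proposition \ref{impulse} gives no rate of convergence. Finally, the argument relies on the harmonic functions forming a two-dimensional space, so processes with jumps would require a different approach.

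\end{document}
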